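\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{\epsilon}
\newcommand{\Leg}{{\sf P}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\numberwithin{equation}{section}

\begin{document}

\title{\bf The spectral gap of the three dimensional Kac model\\ for an arbitrary scattering law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlen, Geronimo and Loss found a formula for the spectral gap of the $N$ particle Kac model with momentum and energy conserving collisions, under restrictions on the law of the scattering angle. We prove that for $N\ge12$ their formula holds for every scattering law, including laws without angular cutoff and the Landau diffusion. We also show that it can fail for $N=3$. Under a condition weaker than either of theirs, it holds for all $N\ge3$.

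The new ingredient is an inequality for the relative angular momentum of a colliding pair. It keeps slowly decaying eigenfunctions away from sums of one particle functions, so that the lower bound on the gap can improve when a particle is added.
\end{abstract}

\section{The generator $H$ of the Kac walk}

For $N\ge2$, consider the sphere
$$X_N=\Big\{(v_1,\dots,v_N)\in(\R^3)^N\ :\ \sum_j v_j=0,\ \ \sum_j|v_j|^2=1\Big\}$$
with its uniform probability measure. A collision of particles $i$ and $j$ preserves $v_i+v_j$ and $|v_i-v_j|$, and turns the direction $\sigma$ of $v_i-v_j$ into a new direction $\sigma'$. In the Kac walk \cite{K}, the pair is chosen uniformly, and $\sigma'$ has density $b(\sigma\cdot\sigma')$ with respect to the uniform probability measure on $S^2$. Let $Q$ be the transition operator, and put $H=N(I-Q)$.

Let $\Pi^\ell_{ij}$ be the projection in $L^2(X_N)$ onto the functions that are spherical harmonics of degree $\ell$ in $\sigma$ when $v_i+v_j$, $|v_i-v_j|$ and the other velocities are fixed. Write $\Leg_\ell$ for the Legendre polynomials. By the Funk--Hecke formula,
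\begin{equation}\label{H}
H=\frac2{N-1}\sum_{i<j}H_{ij},\qquad H_{ij}=\sum_{\ell\ge1}\gamma_\ell\Pi_{ij}^\ell,\qquad
\gamma_\ell=\int_{[-1,1]}\frac{1-\Leg_\ell(x)}{1-x}\,\dd\rho(x),
\end{equation}
where $\dd\rho=\frac12(1-x)b(x)\dd x$.

We take (\ref{H}) as the definition of $H$ for any {\it scattering law}, meaning any finite positive measure $\rho$ on $[-1,1]$ that is not concentrated at $-1$. (At $x=-1$ the particles only exchange velocities.) This admits non-integrable $b$, such as that of true Maxwell molecules. An atom at $x=1$, where the integrand equals $\ell(\ell+1)/2$, gives the Landau diffusion.

The spectral gap $\Delta_N$ is the bottom of the spectrum of $H$ on the functions of mean zero. In particular, $\Delta_2=2\inf_{\ell\ge1}\gamma_\ell$. Put
$$g=\min\{\gamma_1,\tfrac23\gamma_2\}>0 .$$
For the walk with density $b$, we have $\gamma_1=1-B_1$ and $\frac23\gamma_2=1-B_2$, where $B_k=\frac12\int x^kb(x)\dd x$. The question is when
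\begin{equation}\label{formula}
\Delta_N=g\,\frac N{N-1}\ .
\end{equation}

For scalar velocities, a gap uniform in $N$ was proved by Janvresse \cite{J}. Its value was found by Carlen, Carvalho and Loss \cite{CCL} and by Maslen \cite{M}; see also Caputo \cite{C}. For the present model, a uniform gap was obtained in \cite{CCL}. Carlen, Geronimo and Loss \cite{CGL} then proved (\ref{formula}), for integrable $b$, in two cases:
\begin{itemize}
\item[(a)] for $N\ge3$, if $B_2>B_1$ and $\Delta_2\ge\frac{20}9(1-B_2)$;
\item[(b)] for $N\ge7$, if $\Delta_2=2(1-B_1)$.
\end{itemize}
Later work gives lower bounds for hard spheres \cite{CCL2,F}, and treats the exchange of scalar energies on arbitrary graphs \cite{CQS}. To our knowledge, (a) and (b) have remained the best exact results for (\ref{H}). Our main theorem has no hypothesis on the scattering law.

\begin{thm}\label{main}
For every scattering law and every $N\ge12$, formula (\ref{formula}) holds. The gap eigenspace is spanned by the components of $\sum_j|v_j|^2v_j$ if $\frac23\gamma_2<\gamma_1$. It is spanned by the functions $|v_i|^2-|v_j|^2$ and the components of the $v_i-v_j$ if $\gamma_1<\frac23\gamma_2$, and by both families in case of equality. On permutation symmetric functions, the gap is always $\frac23\gamma_2N/(N-1)$.
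\end{thm}

Thus $\lim_N\Delta_N=g$ in all cases. For small $N$ we have the following two results.

\begin{thm}\label{small}
If $\Delta_2\ge2g$, then (\ref{formula}) holds for all $N\ge3$. For every scattering law, $\Delta_N\ge\frac78g$ for all $N\ge3$.
\end{thm}

Each of the hypotheses (a) and (b) implies $\Delta_2\ge2g$. So does the assumption that $b$ is nondecreasing; see Section 2. However, some condition is needed.

\begin{thm}\label{false}
For every scattering law, $\Delta_3\le\frac{27}{44}\gamma_2+\frac{81}{110}\gamma_4$. Consequently, there are smooth, even, strictly positive densities $b$ for which (\ref{formula}) is false at $N=3$.
\end{thm}

The least number that can replace $12$ in Theorem \ref{main} is therefore at least $4$. We have not determined it: the validity of (\ref{formula}) is left open when $4\le N\le11$ and $\Delta_2<2g$.

Here is the strategy. Let $P_j$ be the conditional expectation given $v_j$. The induction of \cite{CCL} bounds the eigenvalue $\Delta$ of a normalized eigenfunction $f$ by
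\begin{equation}\label{rec}
\Delta\ge\Delta_{N-1}\,\frac{N-S(f)}{N-1},\qquad S(f)=\sum_j\|P_jf\|^2 .
\end{equation}
The idea of \cite{CGL} is to remove a finite dimensional invariant subspace, and to bound $S(f)$ on its complement by the spectrum of $\sum_jP_j$. That spectrum accumulates at $1$. So this procedure never raises the lower bound on the gap, and it needs a good starting value.

We use the eigenvalue equation a second time. Sums of one particle functions of high degree relax faster than the gap, and we estimate the spread of their spectral measure. It follows that a slow eigenfunction has only a limited overlap with them, which gives $S(f)<1$ for $6\le N\le12$. The lower bound then grows until it meets (\ref{formula}).

Sections 2--4 set up the induction. The inequality behind the overlap estimate is proved in Section 5, and the starting value is obtained in Section 6. The overlap estimate is in Section 7, and Section 8 completes the proofs. The only numerical work is the evaluation of a few explicit formulas.

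\section{The eigenvalues for $N=2$, and a comparison operator}

\begin{lm}\label{leg}
For every scattering law and every $\ell\ge3$, $\ \gamma_\ell\ge\frac58\cdot\frac23\gamma_2$.
\end{lm}

\pf Let $y=1-x^2=\frac23(1-\Leg_2(x))$. For $\ell\ge4$, Laplace's integral gives
$$|\Leg_\ell(x)|\le\frac1\pi\int_0^\pi(1-y\sin^2\varphi)^2\dd\varphi=1-y+\tfrac38y^2\le1-\tfrac58y .$$
Also, $(1-\Leg_3(x))/y=\frac52x+(1+x)^{-1}\ge\sqrt{10}-\frac52>\frac58$. \qed

\medskip
The first two formulas in (\ref{H}) make sense for any nonnegative sequence $(\gamma_\ell)$, and from now on we allow this generality. Let $H^*$, with gap $\Delta_N^*$, be the operator with
$$\gamma_1=1,\qquad\gamma_2=\tfrac32,\qquad\gamma_\ell=\tfrac58\quad(\ell\ge3).$$
Symmetric functions have no components with odd $\ell$. Hence, for every scattering law,
\begin{equation}\label{comp}
H\ge gH^*,\qquad\text{and}\qquad H\ge\tfrac23\gamma_2H^*\ \text{ on symmetric functions.}
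\end{equation}

We also note that
$$\int_c^1\Leg_\ell\,\dd x=\frac{(1-c^2)\Leg_\ell'(c)}{\ell(\ell+1)}\le\frac{1-c^2}2=\int_c^1\Leg_1\,\dd x .$$
A nondecreasing $b$ is a mixture of indicator functions of intervals $[c,1]$, so it satisfies $\Delta_2=2\gamma_1\ge2g$. This covers $b(x)=(1-x)^{-a}$ for all $0\le a<2$.

\section{The projections $P_j$, and their relation to $H$}

This section recalls the framework of \cite{CCL,CGL}. For $N\ge3$, write
$$\e=\frac1{N-1},\qquad\lambda=1-\e^2,\qquad\alpha=\frac{3N-8}2,\qquad\pi_j=\sqrt{\frac N{N-1}}\,v_j .$$
Given $v_k$, the other velocities are uniformly distributed on a translated and rescaled copy of $X_{N-1}$. If $H^{(k)}$ is the $N-1$ particle operator acting on them, then $H=\e\sum_kH^{(k)}$ and $H^{(k)}\ge\Delta_{N-1}(I-P_k)$. This proves (\ref{rec}).

Let $\W$ be the span of the constants, the functions in the table below, and
$$\psi_1=\sum_j|v_j|^4,\qquad\psi_2=\sum_{i,j}(v_i\cdot v_j)^2 .$$
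All of these are annihilated by $\Pi^\ell_{ij}$ for $\ell>2$, so the action of $H$ on them depends only on $\gamma_1$ and $\gamma_2$, and does so linearly. It is computed in \cite[Section 10]{CGL}:
$$\begin{array}{c|c|c|c}
\text{eigenfunctions}& v_i-v_j,\ \ |v_i|^2-|v_j|^2&\sum_j|v_j|^2v_j&\sum_jv_j\otimes v_j-\frac13I\\[2pt] \hline
\text{eigenvalue}&\gamma_1N\e&\frac23\gamma_2N\e&\gamma_2N\e
\end{array}$$
Modulo constants, $H\psi_1=\frac23\gamma_2\e(N\psi_1+\psi_2)$ and $H\psi_2=\frac23\gamma_2\e((3N-2)\psi_2-N\psi_1)$. The resulting eigenvalues $\frac23\gamma_2\e(2N-1\pm\sqrt{N^2-3N+1})$ exceed $\frac23\gamma_2N\e$. Thus $\W$ is invariant, the gap on $\W$ is $gN/(N-1)$, and the corresponding eigenfunctions are those of Theorem \ref{main}. It remains to study $\W^\perp$.

Fix a unit vector $\omega\in\R^3$. A {\it sector} is the space of spherical harmonics on $X_N$ that have a given degree, have a given angular momentum $L$ under simultaneous rotations of the velocities, and are invariant under rotations about $\omega$. The operators $\Pi_{ij}^\ell$ and $P_j$ are superpositions of isometries of $X_N$, and they commute with simultaneous rotations. So they preserve degrees and sectors. In particular, $H$ has a basis of polynomial eigenfunctions.

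The vector $\pi_j$ has density proportional to $(1-|v|^2)^\alpha$ on the unit ball. The corresponding orthogonal polynomials that are invariant about $\omega$ are
$$E^\alpha_{n,L}(v)=R^\alpha_{n,L}(|v|^2)\,|v|^L\,\Leg_L(\omega\cdot v/|v|),$$
where
\begin{equation}\label{R}
R^\alpha_{n,L}(z)={}_2F_1(-n,\,n+\alpha+L+\tfrac32;\,\alpha+1;\,1-z)
\end{equation}
is the Jacobi polynomial $P_n^{(\alpha,L+1/2)}(2z-1)$ normalized at $z=1$. Let $e_j$ be $E^\alpha_{n,L}(\pi_j)$ divided by its norm. It lies in the sector of degree $2n+L$ and angular momentum $L$, which we call the sector {\it of type $(n,L)$}. There $P_j$ is the projection onto $e_j$. On the remaining sectors $P_j=0$. By \cite[Section 7]{CGL}, for $i\ne j$,
\begin{equation}\label{kappa}
\ip{e_i}{e_j}=\kappa=\kappa_{n,L}=(-\e)^LR^\alpha_{n,L}(\e^2).
\end{equation}
These numbers are the eigenvalues of the correlation operator $K$ of that paper.

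Call $f$ a {\it basic eigenfunction} if it is a real unit eigenfunction of $H$ in $\W^\perp$, lies in one sector, and is either symmetric or orthogonal to all symmetric functions. Every eigenvalue of $H$ on $\W^\perp$ has a basic eigenfunction. If $S(f)>0$, put
\begin{equation}\label{u}
c_j=\frac{\ip f{e_j}}{\sqrt{S(f)}},\qquad u=\sum_jc_je_j,\qquad\eta=\kappa\sum_{i\ne j}c_ic_j .
\end{equation}
Then $\sum_jc_j^2=1$ and
\begin{equation}\label{S}
S(f)=\ip fu^2\le\|u\|^2=1+\eta .
\end{equation}
Either all $c_j$ are equal and $\eta=(N-1)\kappa$, or $\sum_jc_j=0$ and $\eta=-\kappa$. Since $e_j\in\W$ for $n+L\le1$, we must have $n+L\ge2$. If $n+L=2$, then $\sum_je_j\in\W$, so only the second alternative occurs.

\section{Bounds on the spectrum of the correlation operator}

From (\ref{kappa}), $\kappa_{0,1}=\kappa_{1,0}=-\e$, and
\begin{equation}\label{low}
\kappa_{0,2}=\e^2,\qquad\kappa_{1,1}=\frac{5N-3}{3(N-1)^3},\qquad
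\kappa_{2,0}=\frac{(N-3)(15N^2-15N+4)}{3(3N-4)(N-1)^4}\in[0,\kappa_{1,1}].
\end{equation}
For the other eigenvalues we need sharper bounds than those of \cite[Section 8]{CGL}. We derive them from the Jacobi equation in the following form. The function $U(\vartheta)=\sin^{\alpha+1/2}\vartheta\,\cos^{L+1}\vartheta\,R^\alpha_{n,L}(\cos^2\vartheta)$ vanishes at $0$ and $\pi/2$, and
\begin{equation}\label{ode}
-U''+\Big(\frac{\alpha^2-1/4}{\sin^2\vartheta}+\frac{L(L+1)}{\cos^2\vartheta}\Big)U=k^2U,\qquad k=2n+L+\alpha+\tfrac32 .
\end{equation}

\begin{lm}\label{k3}
Let $N=3$ and $n+L\ge2$. Then $-\frac38\le\kappa_{n,L}\le\frac14$, except that $\kappa_{1,1}=\frac12$ and $\kappa_{2,2}=\frac{13}{40}$. Moreover, $|\kappa_{n,0}|\le1/(n+1)$.
\end{lm}

\pf Here $\alpha=\frac12$, $U'(0)=1$ and $\kappa^2=\frac{16}3U(\pi/3)^2$. For $L=0$ we have $U=k^{-1}\sin k\vartheta$ with $k=2n+2$, which gives the last assertion.

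Let $L\ge1$ and $n\ge5$. Put $m=L(L+1)$ and $F=k^2-m/\cos^2\vartheta$. Since $F$ decreases, so does $U'^2+FU^2$, which is therefore at most $1$. Let $|U|$ be maximal at $\vartheta_*$, and put $a=F(\vartheta_*)$ and $a'=|F'(\vartheta_*)|$. Then $a\max U^2\le1$. By the concavity of $F$,
$$0=\int_{\vartheta_*}^{\pi/2}(U'^2-FU^2)\ge\int_{\vartheta_*}^{\pi/2}\big(U'^2+(a'(\vartheta-\vartheta_*)-a)U^2\big)\ge\big((a')^{2/3}-a\big)\int_{\vartheta_*}^{\pi/2}U^2 .$$
In the last step we extended $U$ by zero, and used that the lowest Neumann eigenvalue of $-\dd^2/\dd t^2+t$ on the half line exceeds $1$. (It is $1.018\ldots$, the modulus of the first zero of ${\rm Ai}'$.) Thus
$$a^3\ge(a')^2=4(k^2-a)^2(k^2-a-m)/m .$$
If $a\le86$, then $k\ge L+12$ would give $(L^2+24L+58)^2(23L+58)\le159014\,L(L+1)$. But the left side minus the right side is
$$23L^5+1162L^4+L(18700L^2-54846L+79830)+195112>0,$$
since the quadratic has negative discriminant. Hence $\kappa^2\le16/(3\cdot86)<1/16$.

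For $n=0,\dots,4$, the quantity $(-2)^L\kappa_{n,L}$ equals, respectively,
$$1,\quad-\frac{L+1}2,\quad\frac{L(3L+7)}{20},\quad\frac{70+3L-36L^2-9L^3}{280},\quad\frac{3L^4+18L^3-3L^2-130L-112}{560}.$$
Substitution verifies the claim for $L\le6$, and gives $|\kappa_{n,6}|<\frac14$. For $L\ge6$, the modulus of each polynomial at most doubles when $L$ increases by one. \qed

\medskip
Define $\eta_4=0.33$, and $\eta_N=12\e^3$ for $N\ge5$. Note that $\eta_N<\e$.

\begin{lm}\label{kN}
For $N\ge4$ and $n+L\ge3$, $\ -\eta_N\le\kappa_{n,L}\le\e\,\eta_N$.
\end{lm}

\pf Put $A=\alpha+1$ and $\beta=L+\frac12$. The rising factorial is $(A)_n=(3/(2\e))^nr_n$, where $r_n$ is the product of the first $n$ of the numbers $1-\e,\ 1-\frac\e3,\ 1+\frac\e3,\ 1+\e,\ 1+\frac{5\e}3,\dots$

{\it The case $n\ge5$.} By (\ref{ode}), $\max U^2\le\|U\|\|U'\|\le k\|U\|^2$, with norms in $L^2(0,\pi/2)$. Take $\cos\vartheta=\e$ and insert the norm of the Jacobi polynomial \cite[(4.3.3)]{Sz}:
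$$\e^2\lambda^{\alpha+1/2}\kappa^2\le\frac{n!}{2(A)_n}\,\frac{\Gamma(A)\Gamma(n+\beta+1)}{\Gamma(n+\beta+A)} .$$
The right side decreases in $n$ and $\beta$, so we may take $n=5$ and $\beta=\frac12$. For $N=4$ this gives $|\kappa|<0.109$. For $N\ge5$ we have $\lambda^{-\alpha-1/2}\le\exp(4/15)<1.31$, $r_5\ge1$, and $\Gamma(A+\frac{11}2)\ge3\Gamma(A+5)$. Since $\Gamma(\frac{13}2)<288$, we get $\kappa^2\le1.31\cdot20\cdot288\,(\frac23)^{10}\e^8<144\e^8$.

{\it The case $n\le4$.} Let $z_i\in(0,1)$ be the zeros of $R^\alpha_{n,L}$, and put $\Phi(z)=\prod_i(1-z/z_i)$. Then
$$\kappa=(-1)^{n+L}\,t_{n,L}\,\Phi(\e^2),\qquad t_{n,L}=\e^L\frac{(\beta+1)_n}{(A)_n}=\e^{n+L}\,\frac{(2/3)^n(L+\frac32)_n}{r_n}.$$
We use Sonin's argument \cite[\S7.32]{Sz}. By the hypergeometric equation, the derivative of $n(n+A+\beta)\Phi^2+z(1-z)\Phi'^2$ is $(2(A+\beta)z-2\beta-1)\Phi'^2$, which is nonpositive on $[0,\e^2]$. Hence $|\kappa|\le t_{n,L}$. Also, $t_{n,L}$ decreases in $L$ for $L\ge1$.

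For $N=4$, the numbers $t_{n,3}$ with $n\le3$, and $t_{4,4}$, are below $0.1$. Ten types remain, for which (\ref{kappa}) gives, to three decimals,
$$\begin{array}{c|ccccc}
(n,L)&(1,2)&(2,1)&(2,2)&(3,0)&(3,1)\\
\kappa&-0.103&-0.119&0.084&0.001&0.054\\ \hline
(n,L)&(3,2)&(4,0)&(4,1)&(4,2)&(4,3)\\
\kappa&-0.059&-0.033&-0.012&0.034&-0.034
\end{array}$$

For $N\ge5$, each of $t_{0,4}$, $t_{1,3}$, $t_{2,2}$, $t_{3,2}$ and $t_{4,1}$ is at most $12\e^4$, since $\e\le\frac14$. For the remaining types, consider
$$\Sigma=\sum_i\frac{\e^2}{z_i}=\frac n{L+3/2}\Big((n+L-1)\e^2+\frac32\e\Big).$$
If $n+L=3$, then $\Sigma\le1$. Hence $\Phi(\e^2)\ge0$, and $0\ge\kappa\ge-t_{n,L}\ge-6\e^3$. For $(3,1)$ and $(4,0)$ we have $\frac95\e\le\Sigma\le\frac32$. Hence $|\Phi(\e^2)|\le\max\{\frac12,\exp(-\Sigma)\}\le r_3\le r_4$, and $|\kappa|\le\frac{35}3\e^4$. \qed

\medskip
We record two consequences. First, for $N\ge4$, every basic eigenfunction has
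\begin{equation}\label{eta}
S(f)\le1+\eta_N,\qquad\text{and}\qquad\eta\le\eta_N\ \text{ if }S(f)>0.
\end{equation}
Second, the nonzero eigenvalues of $\sum_jP_j$ are among the numbers $1+(N-1)\kappa$ and $1-\kappa$. So for $N\ge3$ its norm on functions of mean zero is, as found in \cite{CGL},
$$p_N=1+(N-1)\kappa_{1,1}=\frac{N(3N-1)}{3(N-1)^2}.$$
By duality, functions $h_j(v_j)$ of mean zero satisfy
\begin{equation}\label{dual}
\Big\|\sum_jh_j\Big\|^2\le p_N\sum_j\|h_j\|^2 .
\end{equation}

\section{The relative angular momentum of one particle functions}

Fix a type $(n,L)$, and define the weights
$$q_\ell=\|\Pi_{12}^\ell e_1\|^2 .$$
Exchanging $i$ and $j$ reverses their relative velocity, so $\Pi^\ell_{ij}e_j=(-1)^\ell\Pi_{ij}^\ell e_i$. Moreover, $\Pi^0_{ij}e_k=e_k$ for $k\ne i,j$. Thus, with $u_0=N^{-1/2}\sum_je_j$,
\begin{equation}\label{even}
\sum_{\ell\ {\rm even}}q_\ell=\frac{1+\kappa}2,\qquad\ip{u_0}{Hu_0}=4\sum_{\ell\ge2\ {\rm even}}\gamma_\ell q_\ell,\qquad\|u_0\|^2=1+(N-1)\kappa .
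\end{equation}
A collision does not damp the component $\ell=0$, while in $H^*$ it damps the component $\ell=2$ most strongly. The key fact is that the second component outweighs the first.

\begin{thm}\label{key}
If $N\ge4$ and $n+L\ge3$, then $q_2\ge q_0$. The same is true if $N=3$, $L\ge1$ and $n+L\ge2$.
\end{thm}

We first find a generating function for the weights. As in the proof of (\ref{kappa}) in \cite{CGL}, this is done by evaluation on the boundary of the ball.

The operator $T=\sum_\ell\Leg_\ell(1-2s)\Pi^\ell_{12}$ averages over the collisions with $\sigma\cdot\sigma'=1-2s$. It preserves sectors, so $P_1Te_1=\ip{e_1}{Te_1}e_1$. There is just one point of $X_N$ with $\pi_1=\omega$, and at that point $P_1$ acts trivially. A collision from there leads to $\pi_1=v(s)=\frac{1-\e}2\omega+\frac{1+\e}2\sigma'$. Therefore
\begin{equation}\label{tau}
\tau(s):=\sum_\ell q_\ell\Leg_\ell(1-2s)=E^\alpha_{n,L}(v(s)),\qquad|v(s)|^2=1-\lambda s,\quad\omega\cdot v(s)=1-(1+\e)s .
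\end{equation}
This polynomial has degree at most $n+L$. By orthogonality, $q_2-q_0=\int_0^1\tau(s)(4-30s+30s^2)\dd s$. In particular,
\begin{equation}\label{cubic}
\tau=1-\tau_1s+\tau_2s^2-\tau_3s^3\qquad\Longrightarrow\qquad q_2-q_0=-1+\frac{\tau_1}2-\frac{\tau_2}6 .
\end{equation}

Keeping $\e$ fixed, define $q_\ell[j]$ by (\ref{tau}) with $E^{1/2}_{j,L}$ in place of $E^\alpha_{n,L}$, and put $d_j=q_2[j]-q_0[j]$.

\begin{lm}\label{six}
Let $N\ge3$. If $L\ge1$ and $j+L\ge2$, then $d_j\ge0$. If $N\ge4$, $L=0$ and $m=j+1\ge3$, then
\begin{equation}\label{tail}
m^2d_j\ge-\frac{45\e^2}{4\lambda^2}\,\frac{m^2}{(m^2-1)(m^2-4)} .
\end{equation}
\end{lm}

\pf {\it Step 1: A formula for $q_\ell[j]$.} Define $\phi\in(0,\pi/2)$ by $\sin^2\phi=(1+\e)/2$, and put
$$\zeta=\cot^2\phi=\frac{N-2}N\in[\tfrac13,1),\qquad k=2j+L+2 .$$
On the unit sphere $S^5$ of pairs $(x,y)\in\R^3\times\R^3$, the function $E=E^{1/2}_{j,L}(x\sin\phi+y\cos\phi)$ is a spherical harmonic of degree $k-2$. Repeat the proof of (\ref{tau}), rotating the direction of $x$ and evaluating at $(\omega\sin\phi,\omega\cos\phi)$. This shows that $q_\ell[j]$ is the fraction of $\|E\|^2$ that has angular momentum $\ell$ in $x$.

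Write $|x|=\sin\vartheta$. Up to a common constant, an orthonormal basis of the harmonics of degree $k-2$ is given by
$$\frac{U_{\ell,\ell'}(\vartheta)}{\sin\vartheta\cos\vartheta}\,Y_{\ell,r}(x/|x|)\,Y_{\ell',r'}(y/|y|),\qquad k-2-\ell-\ell'\in\{0,2,4,\dots\}.$$
Here $U_{\ell,\ell'}$ is the unit eigenfunction in $L^2(0,\pi/2)$ of $-\partial^2+\ell(\ell+1)/\sin^2\vartheta+\ell'(\ell'+1)/\cos^2\vartheta$ that has eigenvalue $k^2$ and vanishes at the endpoints. For other indices, set $U_{\ell,\ell'}=0$.

Let $\mathcal Z$ be the reproducing kernel of these harmonics. Then $E$ is a nonzero multiple, independent of $\phi$, of
$$\int_{S^2}\mathcal Z\big(\,\cdot\,,(\sigma\sin\phi,\sigma\cos\phi)\big)\Leg_L(\omega\cdot\sigma)\dd\sigma .$$
Indeed, this harmonic depends only on $x\sin\phi+y\cos\phi$, has the same angular dependence as $E$, and is not orthogonal to $E$. Expanding $\mathcal Z$ in the basis and using the addition theorem, we get
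\begin{equation}\label{RR}
q_\ell[j]=\frac{c\,(2\ell+1)}{\sin^22\phi}\sum_{\ell'}C_{\ell'}U_{\ell,\ell'}(\phi)^2,\qquad\text{where}\quad\Leg_\ell\Leg_L=\sum_{\ell'}C_{\ell'}\Leg_{\ell'} .
\end{equation}
The constant $c$ depends only on $j$ and $L$. (This is a special case of the Raynal--Revai transformation \cite{RR}.) For $\ell=2$, the coefficients with $\ell'=L+2,\,L,\,L-2$ are
$$C^+=\frac{3(L+1)(L+2)}{2(2L+1)(2L+3)},\quad C^0=\frac{L(L+1)}{(2L-1)(2L+3)},\quad C^-=\frac{3L(L-1)}{2(2L+1)(2L-1)} .$$
With $U=U_{0,L}$ and all functions evaluated at $\phi$, the inequality $d_j\ge0$ therefore reads
\begin{equation}\label{goal}
U^2\le5J,\qquad J=C^+U_{2,L+2}^2+C^0U_{2,L}^2+C^-U_{2,L-2}^2 .
\end{equation}

{\it Step 2: Two linear relations.} We use the factorization method \cite{IH}. The operator $D_{p,p'}=-\partial+p\cot\vartheta-p'\tan\vartheta$ satisfies
$$D_{p,p'}^*D_{p,p'}=-\partial^2+\frac{p(p-1)}{\sin^2\vartheta}+\frac{p'(p'-1)}{\cos^2\vartheta}-(p+p')^2 .$$
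The product in the other order has $p(p+1)$ and $p'(p'+1)$ in the numerators. Put $M_r=k^2-(L+r)^2$. It follows that
\begin{align*}
Z_+&:=D_{2,L+2}D_{1,L+1}U=\pm\sqrt{M_2M_4}\;U_{2,L+2},\\
Z_0&:=D_{2,-L-1}D_{1,L+1}U=\pm\sqrt{M_2M_{-1}}\;U_{2,L}\qquad(L\ge1),\\
Z_-&:=D_{2,1-L}D_{1,-L}U=\pm\sqrt{M_{-1}M_{-3}}\;U_{2,L-2}\qquad(L\ge2).
\end{align*}
Eliminating $U''$ by the differential equation gives, for every $L\ge0$,
\begin{equation}\label{Z}
\begin{aligned}
Z_0&=(L(L+1)+1-k^2+3\cot^2\vartheta)U-3\cot\vartheta\,U',\\
Z_+&=Z_0+(2L+3)\big[\tan\vartheta\,U'+((L+1)\tan^2\vartheta-1)U\big].
\end{aligned}
\end{equation}
The formula for $Z_-$ is that for $Z_+$ with $-L-1$ in place of $L$. Now eliminate $U'$. At $\vartheta=\phi$,
\begin{align}
-XU&=(2L+3-3\zeta)Z_0+3\zeta Z_+,&X&=(2L+3)M_2,\label{I}\\
-YU&=(2L-1+3\zeta)Z_0-3\zeta Z_-,&Y&=(2L-1)M_{-1}.\label{II}
\end{align}

{\it Step 3: $L\ge3$.} Add (\ref{I}) and (\ref{II}), and apply the Schwarz inequality:
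$$(X+Y)^2U^2\le J\Big[\frac{(4L+2)^2M_2M_{-1}}{C^0}+\frac{9M_2M_4}{C^+}+\frac{9M_{-1}M_{-3}}{C^-}\Big].$$
The first term in the bracket equals $(16+\frac4{L(L+1)})XY\le\frac{49}3XY$. The second is at most $X^2$, since $C^+\ge\frac38$. As $k\ge L+2$, we have $M_{-3}/M_{-1}\le5(2L-1)/(3(2L+1))$. So the third is at most $10Y^2/(L(L-1))\le\frac53Y^2$. Finally, $\frac{49}3XY+X^2+\frac53Y^2\le5(X+Y)^2$, which proves (\ref{goal}).

{\it Step 4: $L=1,2$.} Let $j\ge1$, so that $k\ge L+4$, and put $\theta=3\zeta/(2L+3)$. By (\ref{I}),
$$U^2\le J\Big[\frac{(1-\theta)^2M_{-1}}{C^0M_2}+\frac{\theta^2}{C^+}\Big].$$
For $L=1$ the bracket is at most $\frac{125}{32}(1-\theta)^2+\frac53\theta^2<5$. For $L=2$ it is at most $\frac{49}8(1-\theta)^2+\frac{35}{18}\theta^2$, which is below $5$ because $\frac17\le\theta\le\frac37$. If $L=2$ and $j=0$, then $Z_0=0$, and (\ref{II}) gives $U^2=\zeta^2U_{2,0}^2=5\zeta^2J$.

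{\it Step 5: $L=0$.} Here $U$ is a multiple of $\sin2m\vartheta$. The constant in (\ref{RR}) is determined by the fact that $q_0[j]\to1$ as $\phi\to0$. Put $z=\cot2\phi$, so that $z^2=\e^2/\lambda\le\frac18$. By (\ref{RR}) and (\ref{Z}),
$$\lambda m^2d_j=5(a\sin2m\phi+a'\cos2m\phi)^2-\sin^22m\phi,\qquad(a,a')=\frac{(m^2-1-3z^2,\ 3mz)}{\sqrt{(m^2-1)(m^2-4)}} .$$
Since $a\ge1$ and $(s+t)^2\le5s^2+\frac54t^2$, this is at least $-\frac54(a')^2$. That is (\ref{tail}). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{key}:} For $N=3$ we have $q_\ell=q_\ell[n]$, and Lemma \ref{six} applies directly. Let $N\ge4$. The connection formula for Jacobi polynomials \cite[\S7.1]{AAR} states that $R^\alpha_{n,L}=\sum_{j=0}^na_jR^{1/2}_{j,L}$, where, up to a positive factor independent of $j$,
$$a_j=(2j+L+2)\frac{(L+2)_j(\frac32)_j}{(L+\frac32)_j\,j!}\,w_j,\qquad
w_j=\frac{\Gamma(n+j+\alpha+L+\frac32)\,\Gamma(n-j+\alpha-\frac12)}{(n+j+L+2)!\,(n-j)!} .$$
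Thus $q_2-q_0=\sum_ja_jd_j$ with $a_j>0$. This settles $L\ge2$. For the other cases, note that
\begin{equation}\label{ratio}
\frac{w_{j+1}}{w_j}=\frac{(n-j)(n+j+L+\alpha+\frac32)}{(n+j+L+3)(n-j+\alpha-\frac32)}\ge\frac{n-j}{n+j+L+3} .
\end{equation}

For the types $(2,1)$ and $(3,0)$, $\tau$ is a cubic with real roots, so $\tau_2\le\tau_1^2/3$. By (\ref{cubic}), $q_2-q_0\ge(\tau_1-3)(6-\tau_1)/18$. The two values of $\tau_1$ are $(1+\e)(3+\frac83\e)$ and $(1+\e)(3+4\e)$, and both lie in $[3,6]$.

Let $L=1$ and $n\ge3$. By (\ref{cubic}),
$$d_0=-\tfrac12(1-\e),\qquad d_1=(1-\e)\big(\tfrac49(1+\e)(2-\e)-\tfrac12\big)\ge\tfrac7{18}(1-\e).$$
By (\ref{ratio}), $a_1/a_0\ge3n/(n+4)\ge\frac97$. Hence $a_0d_0+a_1d_1\ge0$, and the other terms are nonnegative.

Let $L=0$ and $n\ge4$. Now $a_j$ is proportional to $(j+1)^2w_j$, and $w_j$ decreases in $j$ because $\alpha>\frac32$. By (\ref{cubic}),
$$d_0=-1,\qquad4d_1=-4\e^2,\qquad9d_2=7-8\e^2-8\e^4\ge7-9\e^2 .$$
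Since $\sum_{m\ge4}m^2/((m^2-1)(m^2-4))=\frac{119}{360}$, the right sides of (\ref{tail}) with $j\ge3$ sum to at least $-5\e^2$. It therefore suffices to check that
$$(7-14\e^2)w_2\ge w_0+4\e^2w_1 .$$
By (\ref{ratio}), $w_1\le\frac83w_2$ and $w_0\le\frac{14}3w_2$, which is enough for $\e\le\frac14$. For $N=4$ we have $\alpha=2$, and the equality in (\ref{ratio}) gives $w_1\le\frac76w_2$ and $w_0\le\frac{49}{36}w_2$, which is again enough. \qed

\section{The spectral gap for $N=3$}

For three particles, $H=H_{12}+H_{13}+H_{23}$ and $\Pi^0_{12}=P_3$. Hence
\begin{equation}\label{q3}
q_0=\kappa^2,\qquad\sum_{\ell\ge2\ {\rm even}}q_\ell=\tfrac12(1-\kappa)(1+2\kappa).
\end{equation}
For the type $(2,2)$, formula (\ref{tau}) gives $\tau=(1-6s+\frac{63}{10}s^2)(1-\frac{33}8s+\frac{27}8s^2)$. The leading coefficient of $\Leg_4(1-2s)$ is $70$. Thus, for this type,
\begin{equation}\label{22}
\kappa=\tfrac{13}{40},\qquad q_4=\tfrac{243}{800},\qquad q_2=\tfrac{81}{320}.
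\end{equation}

\noindent{\bf Proof of Theorem \ref{false}:} By (\ref{even}) and (\ref{22}), the function $u_0$ of type $(2,2)$ has Rayleigh quotient $\frac{27}{44}\gamma_2+\frac{81}{110}\gamma_4$. For scattering through a right angle, $\rho=\delta_0$, we have $\gamma_1=1$, $\gamma_2=\frac32$, $\gamma_4=\frac58$ and $g=1$. The quotient is then $\frac{243}{176}<\frac32$. This strict inequality involves only finitely many moments of $\rho$. So it persists when $\frac12b(x)\dd x$ is close enough to $\delta_0$ in the weak sense. \qed

\begin{lm}\label{base}
We have $\Delta_3^*\ge\frac{39}{40}$. The operator with $\gamma_2=\frac32$ and all other $\gamma_\ell=1$ has $\Delta_3=\frac32$.
\end{lm}

\pf Both operators have gap $\frac32$ on $\W$. Let $f$ be a basic eigenfunction with eigenvalue $\Delta$, and let $h=\min_\ell\gamma_\ell$, which is $\frac58$ or $1$. Then $\Delta\ge h(3-S(f))$. If $S(f)=0$ or $f$ is not symmetric, then (\ref{S}) and Lemma \ref{k3} give $\Delta\ge\frac{13}8h$, which suffices.

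Otherwise $n+L\ge3$ and $\Delta\ge2h(1-\kappa)$. For $h=1$ this leaves only the type $(2,2)$. For $h=\frac58$ it leaves the types with $\kappa>\frac{11}{50}$.

For these types, put $a=\ip f{e_j}$, which does not depend on $j$, and $f_\ell=\Pi_{12}^\ell f$. Then $f_0=ae_3$, and $f_\ell=0$ for odd $\ell$. With sums running over even $\ell\ge2$, we have $a(1-\kappa)=\sum\ip{f_\ell}{e_1}$. For $0<c<h$ it follows that
$$a^2(1-\kappa)^2\le\sum(\gamma_\ell-c)\|f_\ell\|^2\cdot\sum\frac{q_\ell}{\gamma_\ell-c},\qquad\text{while}\qquad\frac\Delta3-c=\sum(\gamma_\ell-c)\|f_\ell\|^2-ca^2 .$$
Therefore $\Delta\ge3c$, provided that
\begin{equation}\label{BS}
\sum\frac{c\,q_\ell}{\gamma_\ell-c}\le(1-\kappa)^2 .
\end{equation}
For $h=1$ take $c=\frac12$. Then (\ref{BS}) reads $\frac12q_2+q_4\le(\frac{27}{40})^2$, which holds by (\ref{22}).

For $h=\frac58$ take $c=\frac{13}{40}$. The coefficient of $q_2$ in (\ref{BS}) is $\frac{13}{47}$, and the others are $\frac{13}{12}>\frac{13}{47}+\frac34$. By (\ref{q3}), it suffices that
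$$(1-\kappa)(50\kappa-11)\le18q_2 .$$
For the type $(2,2)$ this follows from (\ref{22}). For the other types $\kappa\le\frac14$, and the left side equals $18\kappa^2-(1-4\kappa)(11-17\kappa)\le18q_0$. If $L\ge1$, Theorem \ref{key} finishes the proof. If $L=0$, then $\kappa>\frac{11}{50}$ forces $n=3$. In that case $\kappa=\frac14$ and $\tau$ is a cubic, so $q_2=\frac9{16}>q_0$. \qed

\section{How to use the weights to improve the induction}

For $N\ge4$ and $0<\delta\le\frac56$, define
$$V_N=\frac{37}4\,\e\,(2p_{N-1}-1)=\frac{37(3N^2-2N-4)}{12(N-1)(N-2)^2}$$
and
\begin{equation}\label{xi}
\xi_N(\delta)=\frac{V_N}{V_N+4\delta}+\eta_N\left(\frac{V_N+\frac52(1-\e)}{V_N+2\delta}\right)^2 .
\end{equation}

\begin{lm}\label{overlap}
Let $N\ge4$, and let $f$ be a basic eigenfunction of $H^*$ with eigenvalue $\Delta\le\frac54-\delta$. Then $S(f)\le\xi_N(\delta)$.
\end{lm}

The proof is a version of the one sided Chebyshev inequality, applied to the spectral measure of $u$. To estimate the second moment we separate overlapping pairs from disjoint pairs, as in \cite{C}.

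\medskip
\pf We may assume $S(f)>0$, and use the notation (\ref{u}). Put
$$u_{ij}=c_ie_i+c_je_j,\qquad G_{ij}=(H^*_{ij}-\tfrac58)u_{ij}=\tfrac18\big(-5\Pi^0_{ij}+3\Pi^1_{ij}+7\Pi_{ij}^2\big)u_{ij},$$
$$G=2\e\sum_{i<j}G_{ij},\qquad\nu=\sum_{i<j}\ip{u_{ij}}{G_{ij}},\qquad\mu=2\e\nu .$$
Since $H^*_{ij}u=H^*_{ij}u_{ij}$ and $\sum_{i<j}u_{ij}=(N-1)u$, we have $G=(H^*-\frac54)u$.

{\it Step 1: Single pairs.} We claim that
\begin{equation}\label{pair}
\sum_{i<j}\|G_{ij}\|^2\le\tfrac{37}8\,\nu .
\end{equation}
In particular, $\mu\ge0$. Indeed,
$$\tfrac{37}8\ip{u_{ij}}{G_{ij}}-\|G_{ij}\|^2=\tfrac1{64}\big[210(c_i+c_j)^2(q_2-q_0)+102(c_i-c_j)^2q_1\big].$$
For $n+L\ge3$ this is nonnegative by Theorem \ref{key}.

If $n+L=2$, then $\kappa\ge0$, $u_0\in\W$, and $q_\ell=0$ for $\ell>2$. The gap of $H^*$ on $\W$ exceeds $1$, so (\ref{even}) gives $6q_2\ge1+3\kappa$. Hence $q_0-q_2\le\frac16-\frac\kappa2\le\frac13q_1$. In this case $\sum_jc_j=0$, so $\sum_{i<j}(c_i+c_j)^2=N-2$ and $\sum_{i<j}(c_i-c_j)^2=N$. Again (\ref{pair}) follows.

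{\it Step 2: Pairs with a common particle.} Let $G_i=\sum_{j\ne i}G_{ij}$. Whether the $c_j$ are equal or sum to zero, $\ip{e_i}{G_i}$ is $c_i$ times a constant independent of $i$. Since $\sum_ic_i\ip{e_i}{G_i}=\nu$, that constant is $\nu$. Thus $P_iG_i=\nu c_ie_i$.

Given $v_i$, the function $G_{ij}$ depends only on $v_j$. We apply (\ref{dual}) for $N-1$ particles to the functions $G_{ij}-P_iG_{ij}$, and obtain
$$\sum_i\|G_i\|^2\le\nu^2+2p_{N-1}\sum_{i<j}\|G_{ij}\|^2 .$$

{\it Step 3: Disjoint pairs.} On functions of the velocities other than $v_i$ and $v_j$, the self adjoint operator $H^*_{ij}-\frac58$ acts as $-\frac58$. So, for distinct indices,
$$\ip{e_k}{G_{ij}}=-\tfrac58\kappa(c_i+c_j),\qquad\ip{G_{ij}}{G_{kl}}=\tfrac{25}{64}\kappa(c_i+c_j)(c_k+c_l).$$
The first identity gives
$$\ip uG=\mu-\tfrac54(1-\e)\eta .$$
The second, summed over ordered choices of two disjoint pairs, gives $\frac{25}{64}(N-2)(N-3)\eta$. Hence
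$$\Big\|\sum_{i<j}G_{ij}\Big\|^2=\sum_i\|G_i\|^2-\sum_{i<j}\|G_{ij}\|^2+\tfrac{25}{64}(N-2)(N-3)\eta .$$
Together with Steps 1 and 2, this yields
$$\|G\|^2\le\mu^2+V_N\mu+\tfrac{25}{16}(1-\e)(1-2\e)\eta .$$

{\it Step 4: The test function.} Write $V=V_N$, and let $t=\mu+V/2$. Recall that $\|u\|^2=1+\eta$ and $\eta\le\eta_N$. Then
\begin{align*}
\|tu-G\|^2&\le(t-\mu)^2+V\mu+\eta\big[t^2+\tfrac52(1-\e)t+\tfrac{25}{16}(1-\e)(1-2\e)\big]\\
&\le V(\mu+V/4)+\eta_N\big(t+\tfrac54(1-\e)\big)^2 .
\end{align*}
On the other hand, the eigenvalue equation gives $\ip f{tu-G}=(t+\frac54-\Delta)\ip fu$. Therefore
$$S(f)\le\frac{V(\mu+V/4)}{(t+\delta)^2}+\eta_N\left(\frac{t+\frac54(1-\e)}{t+\delta}\right)^2 .$$
Since $t+\delta=(\mu+V/4)+(\delta+V/4)$, the first term is at most $V/(V+4\delta)$. The second decreases in $t$, because $\delta\le\frac54(1-\e)$. So we may replace $t$ there by $V/2$. \qed

\section{The determination of the spectral gap}

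Once (\ref{formula}) holds for one value of $N$, the argument of \cite{CGL} carries it to all larger values.

\begin{lm}\label{persist}
Let $N\ge4$, and suppose that $\Delta_{N-1}=g(N-1)/(N-2)$. Then every eigenvalue of $H$ on $\W^\perp$ exceeds $gN/(N-1)$, and (\ref{formula}) holds.
\end{lm}

\pf By (\ref{rec}) and (\ref{eta}), these eigenvalues are at least $g(N-1-\eta_N)/(N-2)$. This exceeds $gN/(N-1)$ because $\eta_N<\e$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} Let $\Lambda_3=0.975$, and define $\Lambda_4,\dots,\Lambda_{12}$ by the following table. Its last row contains upper bounds $\bar\xi_N$ on $\xi_N(\frac54-\Lambda_N)$, obtained by substitution in (\ref{xi}).
$$\begin{array}{c|ccccccccc}
N&4&5&6&7&8&9&10&11&12\\ \hline
\Lambda_N&0.890&0.879&0.899&0.930&0.964&0.999&1.033&1.065&12/11\\
\bar\xi_N&1.261&1.045&0.881&0.790&0.737&0.707&0.692&0.690&0.691
\end{array}$$
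In each column,
\begin{equation}\label{step}
\Lambda_{N-1}\,\frac{N-\bar\xi_N}{N-1}>\Lambda_N .
\end{equation}

By Lemma \ref{base}, $\Delta_3^*\ge\Lambda_3$. Let $4\le N\le12$, and assume $\Delta^*_{N-1}\ge\Lambda_{N-1}$. Suppose that a basic eigenfunction $f$ of $H^*$ had eigenvalue $\Delta\le\Lambda_N$. Lemma \ref{overlap} would give $S(f)\le\bar\xi_N$. Then (\ref{rec}) and (\ref{step}) would give $\Delta>\Lambda_N$, a contradiction. So all eigenvalues of $H^*$ on $\W^\perp$ exceed $\Lambda_N$. The gap on $\W$ is $N/(N-1)\ge\Lambda_N$, and hence $\Delta_N^*\ge\Lambda_N$.

At $N=12$, this shows that all eigenvalues of $H^*$ on $\W^\perp$ exceed $N/(N-1)$. By Lemma \ref{persist}, the same is true for all $N\ge12$. Now (\ref{comp}) shows that, for any scattering law, the eigenvalues of $H$ on $\W^\perp$ exceed $gN/(N-1)$, and that those with symmetric eigenfunctions exceed $\frac23\gamma_2N/(N-1)$. All the assertions then follow from the description of $H$ on $\W$ in Section 3. \qed

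\medskip
\noindent{\bf Proof of Theorem \ref{small}:} If $\Delta_2\ge2g$, then $\gamma_\ell\ge g$ for all $\ell\ge1$, and $\gamma_2\ge\frac32g$. The second part of Lemma \ref{base} gives $\Delta_3\ge\frac32g$, and equality is attained on $\W$. Lemma \ref{persist} extends (\ref{formula}) to all $N\ge3$.

For a general scattering law, (\ref{comp}) and the preceding proof give $\Delta_N\ge g\Lambda_N\ge\frac78g$ for $3\le N\le12$. Theorem \ref{main} covers the larger values of $N$. \qed

\begin{thebibliography}{99}

\bibitem{AAR} G.~E.~Andrews, R.~Askey and R.~Roy, {\it Special Functions}, Cambridge University Press, 1999.

\bibitem{C} P.~Caputo, On the spectral gap of the Kac walk and other binary collision processes, {\it ALEA} {\bf 4} (2008), 205--222.

\bibitem{CQS} P.~Caputo, M.~Quattropani and F.~Sau, Aldous' spectral gap phenomena in stochastic exchange models, arXiv:2609.10450.

\bibitem{CCL} E.~A.~Carlen, M.~C.~Carvalho and M.~Loss, Determination of the spectral gap for Kac's master equation and related stochastic evolution, {\it Acta Math.} {\bf 191} (2003), 1--54.

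\bibitem{CCL2} E.~A.~Carlen, M.~C.~Carvalho and M.~Loss, Spectral gaps for reversible Markov processes with chaotic invariant measures: the Kac process with hard sphere collisions in three dimensions, arXiv:1812.03874.

\bibitem{CGL} E.~A.~Carlen, J.~S.~Geronimo and M.~Loss, Determination of the spectral gap in the Kac model for physical momentum and energy conserving collisions, {\it SIAM J. Math. Anal.} {\bf 40} (2008), 327--364. Section numbers refer to arXiv:0705.3729.

\bibitem{F} L.~S.~Ferreira, A lower bound for the spectral gap of the conjugate Kac process with 3 interacting particles, arXiv:2107.08275.

\bibitem{IH} L.~Infeld and T.~E.~Hull, The factorization method, {\it Rev. Mod. Phys.} {\bf 23} (1951), 21--68.

\bibitem{J} E.~Janvresse, Spectral gap for Kac's model of Boltzmann equation, {\it Ann. Probab.} {\bf 29} (2001), 288--304.

\bibitem{K} M.~Kac, Foundations of kinetic theory, {\it Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol.~3 (1956), 171--197.

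\bibitem{M} D.~K.~Maslen, The eigenvalues of Kac's master equation, {\it Math. Z.} {\bf 243} (2003), 291--331.

\bibitem{RR} J.~Raynal and J.~Revai, Transformation coefficients in the hyperspherical approach to the three-body problem, {\it Nuovo Cimento A} {\bf 68} (1970), 612--622.

\bibitem{Sz} G.~Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
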